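\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Ph}{\vec\Phi}
\newcommand{\Hc}{\mathcal H^{c_0}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\F}{\mathcal F}
\newcommand{\Fo}{\mathcal F_{\mathrm{odd}}}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\db}{\bar\partial}

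\title{Existence without Bubbling for Spheres Minimising\\ the Canham-Helfrich Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For prescribed area and enclosed volume, we prove that the Canham-Helfrich energy has a minimiser among weak (possibly branched) immersions of the $2$-sphere for every spontaneous curvature, with at most two explicit exceptions. The reason is that a minimising bubble tree with several bubbles can only consist of round spheres. With the same exceptions, the infimum over smooth immersions is attained by a map that is smooth also at its branch points, and in an explicit range there are no branch points. Along an arc of exceptional parameters no smooth immersion is minimising, and on an adjacent open set Helfrich's problem for embeddings has no solution.
\end{abstract}

\section{Introduction}

Cells and vesicles are bounded by lipid bilayers. Such a membrane is two molecules thick, flows freely within itself, and resists bending. Canham \cite{Can} explained the shape of red blood cells by minimising a bending energy. Helfrich \cite{Hel} added a constant $c_0$, the \emph{spontaneous curvature}, which records the asymmetry between the two sides of the membrane. For a surface $\Ph:\Sp\to\R^3$ with Gauss map $\vec n$ and area measure $\mu$, the quantities of the model are
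\[
\Hc(\Ph):=\int_{\Sp}(H-c_0)^2\,d\mu,\qquad \area\Ph:=\int_{\Sp}1\,d\mu,\qquad \vol\Ph:=-\frac13\int_{\Sp}\Ph\cdot\vec n\,d\mu .
\]
Here $H$ is the average of the principal curvatures. If $\Ph$ is an embedding and $\vec n$ points inwards, then $\vol\Ph$ is the enclosed volume, and the unit sphere has $H=1$. For $r\in\R\setminus\{0\}$ we write $S(r)$ for the oriented round sphere with $H=1/r$. It has area $4\pi r^2$ and volume $\frac43\pi r^3$.

\begin{problem}\label{prob}
Let $c_0\in\R$ and $A_0,V_0>0$ with $36\pi V_0^2<A_0^3$. Call $\Ph$ \emph{admissible} if $\area\Ph=A_0$ and $\vol\Ph=V_0$. Minimise $\Hc$ among the admissible maps of a given class.
\end{problem}

We leave out the case $36\pi V_0^2=A_0^3$, in which the round sphere is the only competitor. The classes we consider are smooth embeddings, smooth immersions, and the following one.

\begin{definition}
A map $\Ph\in W^{1,\infty}(\Sp,\R^3)$ is a \emph{weak (possibly branched) immersion}, $\Ph\in\F$, if $|d\Ph|^2\le C|d\Ph\times d\Ph|$ almost everywhere for some $C$, the function $\log|d\Ph|$ is locally bounded outside a finite set, and $\vec n\in W^{1,2}(\Sp,\R^3)$.
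\end{definition}

Schygulla \cite{Schy} solved Problem \ref{prob} for $c_0=0$, and Choksi and Veneroni \cite{CV} treated the axisymmetric case. For general $c_0$, Mondino and Scharrer \cite[Theorem 1.7]{MS} proved that a minimising sequence in $\F$ subconverges to a \emph{bubble tree}: a connected union of finitely many elements of $\F$, each smooth away from its branch points. They also showed that there is only one bubble, smoothly embedded, if $|c_0|<\varepsilon(A_0,V_0)$. Their constant tends to zero as $V_0\to0$ with $A_0$ fixed. Rupp and Scharrer \cite{RS} obtained embedded minimisers under the hypothesis that the infimum over embeddings lies below a threshold $8\pi+\Gamma(c_0,A_0,V_0)$. Scharrer \cite{Sch} improved the threshold and allowed higher genus.

All these criteria force multiplicity one through a Li-Yau inequality. When they do not apply, it was not known whether a single surface is minimising. Two spheres of zero energy show that bubbling does occur \cite{MS,RS}, and it is conjectured in \cite{RS} that it is confined to a range of $(A_0,V_0)$ depending on $c_0$. We show that, when self-intersections are allowed, this range is contained in a curve and a discrete set.

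\begin{definition}\label{def:exc}
The value $c_0$ is \emph{exceptional} for $(A_0,V_0)$ if there are $N\ge2$ spheres $S(r_1),\dots,S(r_N)$ of total area $A_0$ and total volume $V_0$ such that
\begin{equation}\label{kiss}
\frac1{r_i}+\frac1{r_j}=2c_0\qquad\text{for all }i\ne j.
\end{equation}
\end{definition}

These values are easy to list. Put $R:=\sqrt{A_0/4\pi}$ and $\sigma:=3V_0/(4\pi R^3)\in(0,1)$. Through $r_1+r_2=Rx$ and $2r_1r_2=R^2(x^2-1)$, the pairs of spheres with total area $A_0$ and volume $V_0$ correspond to the roots of
\begin{equation}\label{cubic}
x(3-x^2)=2\sigma,\qquad |x|\le\sqrt2,
\end{equation}
and \eqref{kiss} becomes $c_0R=x/(x^2-1)$. There is one root in $(0,1)$. There is a second root, in $(1,\sqrt2]$, exactly when $\sigma\ge1/\sqrt2$. If $N\ge3$, then \eqref{kiss} forces all radii to equal $1/c_0$, so that $\sigma=1/\sqrt N$ and $c_0R=\sqrt N$. Hence \emph{at most two values of $c_0$ are exceptional}: one is negative, and the other, if present, is at least $\sqrt2/R$.

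\begin{theorem}\label{thm:A}
If $c_0$ is not exceptional, then $\Hc$ attains its infimum over the admissible maps in $\F$ at a single $\Ph\in\F$, which is a smooth immersion away from finitely many branch points.

More precisely, the following holds for every $c_0$. If a minimising sequence converges to a bubble tree with more than one bubble, then the bubbles cover round spheres whose radii, listed with multiplicity, satisfy \eqref{kiss}. If the infimum is not attained, then it is the energy $\frac14(1/r_1-1/r_2)^2A_0$ of a pair of spheres with $r_1\neq r_2$ satisfying \eqref{kiss}.
\end{theorem}

\begin{proof}
In Section \ref{sec:ex} we minimise over \emph{configurations}, which are finite disjoint unions of elements of $\F$. By Theorem \ref{thm:ex} there is a reduced minimising configuration $T$. Its energy is a lower bound for the infimum. If $T$ has one component, that component is the required minimiser. Otherwise, by Theorem \ref{thm:class}, $T$ consists of spheres satisfying \eqref{kiss} and its energy equals the infimum. If all $N$ radii agree, an $N$-fold branched cover of one of the spheres attains the infimum. If they do not, then $N=2$ and $|H-c_0|=\frac12|1/r_1-1/r_2|$ on both spheres.

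In every case the infimum equals $\Hc(T)$. By Theorem \ref{thm:cpt}, the bubbles of a minimising sequence therefore form a minimising configuration, and Theorem \ref{thm:class} applies to its reduction.
\end{proof}

For smooth immersions we also obtain regularity across the branch points.

\begin{theorem}\label{thm:B}
Suppose that $c_0$ is not exceptional. Then there is an admissible conformal map $\Ph\in\F\cap C^\infty(\Sp,\R^3)$ such that $\Hc(\Ph)$ is the infimum of $\Hc$ over admissible smooth immersions, and $\Ph$ is the $C^\infty$ limit of a minimising sequence. Moreover, $\Ph$ is an immersion of the whole sphere if
\begin{equation}\label{range}
2\sqrt3\,|c_0|R-2c_0Rx\le1
\end{equation}
for a root $x$ of \eqref{cubic}. In particular this is so, for every $V_0$, if $-\frac{\sqrt3-1}4\le c_0R\le\frac{\sqrt3}6$.
\end{theorem}

\begin{proof}
Apply Theorems \ref{thm:ex} and \ref{thm:class} in the class $\Fo$ of maps whose branch points all have odd multiplicity. The minimising configuration has a single component $\Ph$. It is smooth by Theorem \ref{thm:reg}. Since $\Fo$ contains the smooth immersions, Lemma \ref{lem:approx} proves the first claim.

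Assume \eqref{range}. Then $|c_0|R\le(\sqrt3+\sqrt2)/2<\sqrt3$. A branch point of $\Ph$ would have multiplicity at least $3$, so \eqref{LY} and \eqref{WH} would give
\[
\Hc(\Ph)\ge4\pi(\sqrt3-|c_0|R)^2\ge4\pi(2-2c_0Rx+c_0^2R^2).
\]
The right-hand side is the energy of the pair of spheres belonging to $x$. That pair would be a minimising configuration, and $c_0$ would be exceptional by Theorem \ref{thm:class}. For the last claim use the root in $(0,1)$.
\end{proof}

One would like to drop the exceptions and to have embedded minimisers. Neither is possible.

\begin{theorem}\label{thm:C}
There is $\varepsilon>0$ with the following property. Let $0<r_2\le r_1\le(1+\varepsilon)r_2$, let $A_0$ and $V_0$ be the total area and volume of the pair $T=(S(r_1),S(r_2))$, and let $2c_*=1/r_1+1/r_2$.
\begin{enumerate}
\item If $c_0=c_*$, the infimum over admissible smooth immersions equals $\Hc(T)$ and is not attained.
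\item If $c_*\le c_0\le(1+\varepsilon)c_*$, the infimum over admissible smooth embeddings equals $\Hc(T)$ and is not attained.
\end{enumerate}
In particular, Problem \ref{prob} for embeddings has no solution on a non-empty open set of parameters.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:neck} with $\ell\downarrow0$ and Lemma \ref{lem:corr}, there are admissible embeddings whose energies tend to $\Hc(T)$. Scale so that $c_*=1$ and write $c_0=1+s$. In the notation of Section \ref{sec:non}, every admissible $\Ph$ satisfies
\[
\Hc(\Ph)-\Hc(T)=F-2s\,(\M(\Ph)-M_0).
\]
If the left-hand side is non-positive and $\varepsilon$ is small, then $\mathcal H^1(\Ph)$ is small and Proposition \ref{prop:F} applies. The right-hand side is then $F>0$ in the first case, and at least $(1-2Cs)F>0$ in the second. This is a contradiction.
\end{proof}

\begin{remark}
If $c_0>c_*$ in the second case and $\varepsilon$ is small, then \eqref{range} holds and $c_0$ is not exceptional. So there is a minimising smooth immersion, and it intersects itself.

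Our results fall short of a complete answer in two respects. First, we do not decide whether every exceptional value leads to non-existence. For smooth immersions it does on the arc of Theorem \ref{thm:C}, and for $N$ equal spheres by Hopf's theorem. In $\F$, the case of two unequal spheres remains open. Second, we do not know whether branch points occur in Theorem \ref{thm:B} when \eqref{range} fails.
\end{remark}

The main idea is as follows. Joining two bubbles at points $p_1,p_2$ by a catenoid of signed size $\ell$ changes the energy by $-2\pi\ell\,(H(p_1)+H(p_2)-2c_0)$ to first order. For immersions, both signs of $\ell$ are allowed, and the bubbles can be moved so that any two points touch. Hence all bubbles of a minimiser have constant mean curvature.

The relation $H(p_1)+H(p_2)=2c_0$ is known in biophysics as the neck or kissing condition. It was found numerically in \cite{SBL}, together with the limit shapes of Theorem \ref{thm:C}, and derived by asymptotic analysis in \cite{FMRWZ,YDT}. Excluding degeneration by a strict inequality for connected sums goes back to Bauer and Kuwert \cite{BK}. Scharrer and West \cite{SW} use the freedom to glue from either side in a related problem. In Sections \ref{sec:reg} and \ref{sec:non} we use the spinor representation of surfaces \cite{Tai}, which Schmidt \cite{Schm} applied with $L^2$ potentials to Willmore minimisers.

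\section{Preliminaries}

\subsection{Notation}
We write $D_r\subset\C$ for the open disc of radius $r$ about $0$, $D:=D_1$, and $\partial,\db$ for the derivatives in $z,\bar z$. The letters $c,C$ denote positive constants. With $\W:=\int H^2\,d\mu$ and $\M:=\int H\,d\mu$ we have
\begin{equation}\label{WH}
\Hc=\W-2c_0\M+c_0^2\area,\qquad \sqrt{\W}\le\sqrt{\Hc}+|c_0|\sqrt{\area}.
\end{equation}

\subsection{Weak (possibly branched) conformal immersions}
The following facts are collected in \cite[Proposition 1.4 and Section 2.2]{MS}. After a bilipschitz reparametrisation, every $\Ph\in\F$ is conformal and belongs to $W^{2,2}$. In a conformal coordinate centred at any point, the metric is $e^{2\lambda}|dz|^2$ with
\[
\lambda=(m-1)\log|z|+\omega,\qquad \omega\in C^0\cap W^{1,2}.
\]
The integer $m\ge1$ is the \emph{multiplicity}. The finitely many points with $m\ge2$ are the \emph{branch points}. For each multiplicity $m$ that occurs,
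\begin{equation}\label{LY}
\W(\Ph)\ge4\pi m.
\end{equation}
Moreover, $\int|d\vec n|^2d\mu\le4\W(\Ph)$ and $\area\Ph\le(\diam\Ph(\Sp))^2\,\W(\Ph)$.

\begin{theorem}[{\cite[Theorem 1.5]{MR}; \cite[Theorem 3.3 and its proof]{MS}}]\label{thm:cpt}
Let $\Ph_k\in\F$ be conformal, with bounded area and Willmore energy $\W$ and with diameters bounded away from zero. After translating and passing to a subsequence, there are conformal maps $\vec\xi^1,\dots,\vec\xi^N\in\F$ (the bubbles) and positive M\"obius transformations $f^i_k$ such that $\Ph_k\circ f_k^i\rightharpoonup\vec\xi^i$ in $W^{2,2}_{\mathrm{loc}}$ outside a finite set, and $(f_k^i)^{-1}\circ f_k^j$ diverges for $i\neq j$. The values of $\area$, $\vol$ and $\M$ converge to the corresponding sums over the bubbles, and $\sum_i\W(\vec\xi^i)\le\liminf_k\W(\Ph_k)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.3]{MS}}]\label{thm:MSreg}
Let $\Ph\in\F$ be conformal and critical for $\Hc+\alpha\area+\rho\vol$ under smooth variations supported away from its branch points. Then $\Ph$ is a smooth immersion away from them.
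\end{theorem}

The multipliers are taken non-negative in \cite{MS}, but they enter the proof only as constant coefficients. As in \cite{MS,Sch}, we apply the theorem with $\alpha,\rho\in\R$.

\begin{lemma}\label{lem:cmc}
If $\Ph\in\F$ has constant mean curvature $k$, then $k\ne0$ and $\Ph$ is a branched cover of $S(1/k)$.
\end{lemma}

\begin{proof}
In a conformal parametrisation, $\Ph$ is a Lipschitz solution of $\Delta\Ph=2k\,\partial_1\Ph\times\partial_2\Ph$, so it is smooth. The Hopf differential $(\partial^2\Ph\cdot\vec n)\,dz^2$ is bounded, and holomorphic away from the branch points. It therefore extends to the sphere and vanishes. Thus $\Ph$ is totally umbilic, and $k\neq0$ by \eqref{LY}.
\end{proof}

\subsection{Spinors}
For $\psi=(f,g)\in\C^2$ put
\[
Q(\psi):=\Bigl(\frac{f^2-g^2}2,\frac{f^2+g^2}{2i},fg\Bigr),\qquad J\psi:=(-\bar g,\bar f).
\]
We denote by $\langle\cdot,\cdot\rangle$ the real inner product of $\C^2$, for which $J$ is skew. The map $Q$ is the universal, two-sheeted cover of the cone of non-zero null vectors in $\C^3$. A direct computation shows that, where $\psi\neq0$, the vector $\db Q(\psi)$ is real if and only if
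\begin{equation}\label{dirac}
\db\psi=UJ\psi\qquad\text{for a real function }U.
\end{equation}
On a disc, every solution of \eqref{dirac} thus gives a conformal map with $\partial\Ph=Q(\psi)$. For this map,
\begin{equation}\label{dens}
d\mu=|\psi|^4dx,\qquad 2U=H|\psi|^2,\qquad (H-c_0)^2d\mu=(2U-c_0|\psi|^2)^2dx.
\end{equation}

\begin{lemma}\label{lem:lift}
Let $\Ph\in\F$ be conformal, with branch points $b_j$ of multiplicities $m_j$ in a coordinate disc. Put $\Pi:=\prod_j(z-b_j)^{m_j-1}$. Then $\partial\Ph=\Pi\,Q(\tilde\psi)$, where $\tilde\psi\in W^{1,2}_{\mathrm{loc}}$ and $\log|\tilde\psi|\in L^\infty_{\mathrm{loc}}$. If all $m_j$ are odd, then $\psi:=\sqrt\Pi\,\tilde\psi\in W^{1,2}_{\mathrm{loc}}\cap L^\infty_{\mathrm{loc}}$ satisfies $\partial\Ph=Q(\psi)$ and \eqref{dirac}.
\end{lemma}

\begin{proof}
Write $\lambda=\log|\Pi|+\omega$. We have $\partial^2\Ph=2\,\partial\lambda\,\partial\Ph+(\partial^2\Ph\cdot\vec n)\vec n$ and $|\partial^2\Ph\cdot\vec n|+|\db\partial\Ph|\le Ce^\lambda|\nabla\vec n|$. So the null vector $\partial\Ph/\Pi$, whose length is $e^\omega/\sqrt2$, has gradient bounded by $Ce^\omega(|\nabla\omega|+|\nabla\vec n|)\in L^2_{\mathrm{loc}}$. A $W^{1,2}$ map from a disc into a compact manifold lifts to the universal cover \cite{BC}. This gives $\tilde\psi$.
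\end{proof}

Let $\Fo$ be the set of $\Ph\in\F$ all of whose multiplicities are odd.

\begin{lemma}\label{lem:odd}
If all $\Ph_k$ in Theorem \ref{thm:cpt} belong to $\Fo$, then so do the bubbles.
\end{lemma}

\begin{proof}
Take a small coordinate disc centred at a point of multiplicity $m$ of $\vec\xi^i$. Write $\partial(\Ph_k\circ f_k^i)=Q(\psi_k)$ and $\partial\vec\xi^i=z^{m-1}Q(\tilde\psi)$. By Fubini's theorem and Fatou's lemma, there is a circle about $0$ on which $\psi_k$ and $\tilde\psi$ are continuous and a subsequence of $Q(\psi_k)$ converges uniformly to $\partial\vec\xi^i\neq0$. The limit then also has a continuous lift along the circle. Comparing this lift with $\tilde\psi$ gives a continuous square root of $z^{m-1}$, so $m$ is odd.
\end{proof}

\section{Existence of minimisers}\label{sec:ex}

Throughout this section $\G$ is either $\F$ or $\Fo$. A \emph{configuration} is a finite tuple $T$ of elements of $\G$, viewed as a map on a disjoint union of spheres. Its components need not touch. Area, volume and energy are summed over the components. By \eqref{cubic}, admissible configurations exist. One of least energy is called \emph{minimising}.

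We call $T$ \emph{reduced} if each component of constant mean curvature is a smoothly embedded round sphere. By Lemma \ref{lem:cmc}, any configuration can be reduced without changing its area, volume or energy: replace each $j$-fold cover of a round sphere by $j$ copies of that sphere.

The first lemma restores the constraints after a surgery. Its first case is standard, compare \cite{Schy}. The second case is needed for equal spheres.

\begin{lemma}[Restoring the constraints]\label{lem:corr}
Let $T$ be reduced and admissible, and let $P$ be a finite set containing its branch points. There is a finite-dimensional space of smooth vector fields, supported in a compact set $K$ disjoint from $P$, with the following property. If $\delta:=|a|+|v|$ is small, the space contains a field $\vec\omega$, tending to $0$ with $\delta$, such that
\[
\area(T+\vec\omega)=A_0+a,\qquad\vol(T+\vec\omega)=V_0+v,\qquad\Hc(T+\vec\omega)=\Hc(T)+O(\delta).
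\]
If $H$ is not constant on $T$, there are $\alpha,\rho\in\R$ such that $\Hc(T+\vec\omega)=\Hc(T)-\alpha a-\rho v+O(\delta^2)$.
\end{lemma}

\begin{proof}
The first variations of area and volume are $-2\int H\,\vec n\cdot\vec\omega\,d\mu$ and $-\int\vec n\cdot\vec\omega\,d\mu$. If $H$ is not constant, they are linearly independent on smooth fields supported away from $P$. The three functionals are smooth on finite-dimensional spaces of such fields, so the inverse function theorem gives the claim.

Suppose $H\equiv k$. Since $36\pi V_0^2<A_0^3$, the configuration consists of at least two copies of $S(1/k)$. The first variation of $\area-2k\vol$ vanishes, and its second variation in the direction $\phi\vec n$ is $q(\phi):=\int|\nabla\phi|^2-2k^2\phi^2\,d\mu$. Choose smooth functions $\phi_0,\phi_\pm$ supported away from $P$ with
\[
\int\phi_0\,d\mu=1,\qquad\int\phi_\pm\,d\mu=0,\qquad\pm q(\phi_\pm)>0.
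\]
For $\phi_+$, take a rapidly oscillating function. For $\phi_-$, approximate in $W^{1,2}$ the function that equals $1$ on the first sphere, $-1$ on the second and $0$ on the others. This is possible because points have zero capacity.

Let $\vec\omega=(s\phi_0+t\phi_\pm)\vec n$. The volume changes by $-s+O(s^2+t^2)$, so the volume condition determines $s=s(v,t)=O(|v|+t^2)$. Then $\area-2k\vol$ changes by
\[
\tfrac12t^2q(\phi_\pm)+O(|t|^3+|t||v|+v^2).
\]
The two families agree at $t=0$. By the intermediate value theorem, the change equals $a-2kv$ for one of the signs and some $t\in[0,C\sqrt\delta]$. Finally, the first variation of $\Hc$ in the direction $\phi\vec n$ is a constant multiple of $\int\phi\,d\mu$. So the energy changes by $O(|s|+t^2)=O(\delta)$.
\end{proof}

If we also modify $T$ outside $K$, or move its pieces rigidly and join them there, the two changes of area, volume and energy simply add.

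\begin{lemma}[Catenoidal necks]\label{lem:neck}
Let $\Ph_1,\Ph_2\in\G$ be smooth immersions near points $p_1,p_2$, with mean curvatures $H_1,H_2$ at these points. For small $\ell\ne0$ of either sign, one can remove discs of radius $O(|\ell|^{1/3})$ about $p_1,p_2$, move the remaining pieces rigidly, and join them by a smooth annulus to obtain $\Ph^\ell\in\G$ with
\[
\Hc(\Ph^\ell)=\Hc(\Ph_1)+\Hc(\Ph_2)-2\pi\ell\,(H_1+H_2-2c_0)+O(|\ell|^{4/3}).
\]
The total area and volume change by $O(|\ell|^{4/3})$.

If $\Ph_1,\Ph_2$ are round spheres of positive radii and $\ell>0$, then $\Ph^\ell$ is an embedding. It remains one under $C^1$-small perturbations supported in a fixed compact set that avoids $p_1,p_2$, uniformly in $\ell$.
\end{lemma}

\begin{proof}
After a rigid motion, $\Ph_i$ is near $p_i$ the graph of a function $u$ with $u(0)=0$, $\nabla u(0)=0$ and upward normal. Put $a:=|\ell|$, $\tau:=a^{1/3}$, $r:=|x|$ and $\gamma(r):=\ell\operatorname{arcosh}(r/a)$. Let $\zeta$ be a smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Remove the disc $r<a$, and for $a\le r\le2\tau$ replace $u$ by $v+w$, where
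\[
v:=\bigl(1-\zeta(r/2a)\bigr)u,\qquad w:=\zeta(r/\tau)\bigl(\gamma(r)-\gamma(\tau)\bigr).
\]
For $a\le r\le2a$ the new surface is half a catenoid. Translate each piece so that its waist lies at height $0$, and rotate the second piece by $\pi$ about a horizontal axis. The two halves now form one catenoid. Along the waist both normals equal $-(\operatorname{sign}\ell)\,x/r$, so the orientations match. This defines $\Ph^\ell$.

The mean curvature of a graph is $H[u]=\frac12B(\nabla u):\nabla^2u$, with $B$ smooth, even, and $B(0)$ the identity. Its area element is $j[u]=\sqrt{1+|\nabla u|^2}$. Therefore $B$ and $j$ change by $O(|q|(|p|+|q|))$ when the gradient changes from $p$ to $p+q$. We estimate the change of energy on one sheet.

\emph{The region $r\le\tau$.} For $r\ge2a$ we have $|\nabla v|\le Cr$, $|\nabla^2v|\le C$, $|\nabla\gamma|\le Ca/r$ and $|\nabla^2\gamma|\le Ca/r^2$. Since $H[\gamma]=0$, it follows that
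\[
|H[v+\gamma]-H[v]|+|j[v+\gamma]-j[v]|\le C(a+a^2/r^2).
\]
In $r\le4a$, both the old and the new surface have bounded mean curvature and area $O(a^2)$. In $r\ge4a$ we have $v=u$. So energy and area change by $O(a\tau^2+a^2\log(1/a))=O(a^{5/3})$.

\emph{The region $\tau\le r\le2\tau$.} Here $|\nabla w|\le Ca/\tau$ and $|\nabla^2w|\le Ca/\tau^2$. Hence
\[
H[u+w]=H[u]+\tfrac12\Delta w+O(a),\qquad j[u+w]=j[u]+O(a).
\]
Also $H[u]=H_i+O(\tau)$ and $j[u]=1+O(\tau^2)$. The energy density therefore changes by $(H_i-c_0)\Delta w+O(a^{2/3})$. The region has area $O(a^{2/3})$, and
\[
\int_{\tau\le r\le2\tau}\Delta w\,dx=-2\pi\tau\gamma'(\tau)=-2\pi\ell+O(a^{7/3}).
\]
Adding the two sheets gives the energy expansion and the area estimate.

For the volume, close each piece with the flat disc that spans its waist. This changes the volume of $\Ph_i$ by $O(\tau^2a\log(1/a))$, and the two discs cancel in $\Ph^\ell$.

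In the case of round spheres and $\ell>0$ we have $u\ge0$ and $v+w+\gamma(\tau)>0$ for $r>a$. So the two embedded pieces lie on opposite sides of the plane of the waist. On a fixed compact set avoiding $p_1,p_2$, their distance from that plane is bounded below.
\end{proof}

\begin{theorem}[Minimising configurations]\label{thm:ex}
There is a reduced minimising configuration in $\G$. Every reduced minimising configuration, parametrised conformally, is a smooth immersion away from its branch points.
\end{theorem}

\begin{proof}
Take a minimising sequence of configurations. By \eqref{WH} the total Willmore energy is bounded. By \eqref{LY} we may assume that the number of components is constant. Pass to a subsequence along which the diameter of each component converges.

If a diameter tends to $0$, then so does the area of that component. So do its volume and its total mean curvature, because $|\vol|\le\diam\cdot\area$ and $\M^2\le\W\area$. Discard such components, and apply Theorem \ref{thm:cpt} and Lemma \ref{lem:odd} to the others. All the bubbles together form an admissible configuration, which is minimising by \eqref{WH}. Now reduce it.

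If $H$ is constant on a reduced minimising configuration, its components are round spheres. Otherwise the first variations of area and volume are independent, and the Lagrange multiplier rule and Theorem \ref{thm:MSreg} give smoothness.
\end{proof}

\begin{theorem}[Classification of bubbling]\label{thm:class}
A reduced minimising configuration $T$ with $N\ge2$ components consists of spheres $S(r_1),\dots,S(r_N)$ satisfying \eqref{kiss}. Its energy is a limit of energies of admissible smooth immersions of $\Sp$.
\end{theorem}

\begin{proof}
Let $p$ and $q$ be points on different components, neither of them a branch point. Apply Lemma \ref{lem:corr} with $p,q\in P$, and join the two components at $p,q$ by Lemma \ref{lem:neck}. For small $\ell$ the neck does not meet $K$. We can thus restore the constraints at a cost of $O(|\ell|^{4/3})$. The result is an admissible configuration in $\G$ with energy
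\[
\Hc(T)-2\pi\ell\,(H(p)+H(q)-2c_0)+O(|\ell|^{4/3}).
\]
Since $T$ is minimising and $\ell$ may have either sign, $H(p)+H(q)=2c_0$. The points $p$ and $q$ vary independently, so $H$ is constant on each component. As $T$ is reduced, the components are round spheres, and \eqref{kiss} holds.

For the last claim, join the spheres into a chain with $N-1$ necks, restore the constraints, and let $\ell\to0$.
\end{proof}

\section{Regularity of minimisers}\label{sec:reg}

In this section $\Ph\in\G$ is conformal and is the only component of a reduced minimising configuration. Its mean curvature is not constant, since it is not a round sphere. Let $K,\alpha,\rho$ be given by Lemma \ref{lem:corr}. We denote by $\mathcal C$ the Cauchy transform on $D$. It is a right inverse of $\db$ and is bounded from $L^{3/2}(D)$ to $L^6(D)$.

\begin{theorem}[Smoothness at odd branch points]\label{thm:reg}
Near every branch point of odd multiplicity, $\Ph$, its spinor $\psi$ and its potential $U$ are of class $C^\infty$.
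\end{theorem}

\begin{proof}
Choose a coordinate disc $D$ centred at the branch point whose closure meets neither $K$ nor another branch point. By Lemma \ref{lem:lift}, $\psi$ is bounded. After shrinking the disc, $\|U\|_{L^2(D)}$ is so small that $\chi\mapsto\mathcal C(UJ\chi)$ has norm less than $1/2$ on $L^6(D)$. Put $\Omega:=D\setminus\overline{D_{1/2}}$.

\emph{Step 1: Varying the potential.} For small real $w\in L^2(D_{1/2})$, extended by zero, let
\[
\psi_w:=\bigl(1-\mathcal C(U+w)J\bigr)^{-1}(\psi-\mathcal CUJ\psi)\in L^6(D).
\]
The function $\psi-\mathcal CUJ\psi$ is holomorphic, so $\psi_w$ solves \eqref{dirac} with potential $U+w$. Let $\Ph_w\in W^{1,3}(D)$ satisfy $\partial\Ph_w=Q(\psi_w)$ and have the same mean as $\Ph$ on $\Omega$. Fix $\zeta\in C_c^\infty(D)$ with $\zeta=1$ on $D_{2/3}$, and put
\[
\vec\Psi_w:=\Ph+\zeta\,(\Ph_w-\Ph).
\]
On $\Omega$ the potential is smooth and independent of $w$. Interior estimates therefore bound every derivative of $\psi_w-\psi$ on compact subsets of $\Omega$ by $C\|\psi_w-\psi\|_{L^6(\Omega)}$. In particular $\vec\Psi_w$ is a smooth immersion on $D\setminus D_{2/3}$. Using \eqref{dens} on $D_{2/3}$, we see that the area, volume and energy of $\vec\Psi_w$ are smooth functions of $w\in L^2(D_{1/2})$.

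Suppose that $U+w$ is smooth. Then $\psi_w$ is smooth. By the Hartman-Wintner theorem \cite{HW}, its zeros are isolated, and at a zero $z_0$ it has the form $(z-z_0)^k(e+O(|z-z_0|))$ with $e\in\C^2\setminus\{0\}$. Such a zero is a branch point of multiplicity $2k+1$ near which $\nabla\vec n$ is bounded. Thus $\vec\Psi_w\in\G$.

Let $E(w)$ be the value of $\Hc+\alpha\area+\rho\vol$ at $\vec\Psi_w$. Restoring the constraints by Lemma \ref{lem:corr} and using minimality gives $E(w)\ge E(0)-C\|w\|_2^2$ whenever $U+w$ is smooth. These $w$ are dense, so $dE(0)=0$.

\emph{Step 2: The Euler-Lagrange system.} Put $S:=(1-\mathcal CUJ)^{-1}\mathcal C:L^{3/2}\to L^6$. The derivative of $\psi_w$ at $0$ in the direction $w$ is $\dot\psi=S(wJ\psi)$. If $\dot\Psi$ is the derivative of $\vec\Psi_w$, the derivative of the volume is
\[
-\frac12\int\Ph\cdot(\partial_1\dot\Psi\times\partial_2\Ph+\partial_1\Ph\times\partial_2\dot\Psi)\,dx .
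\]
The part of $dE(0)w$ that comes from $\Omega$ is linear in $\dot\psi|_\Omega$ and bounded by $C\|\dot\psi\|_{L^6(\Omega)}$. By the Hahn-Banach theorem and \eqref{dens}, there is $G\in L^{6/5}(D)$ such that, for all $w$,
\[
0=4\int(2U-c_0|\psi|^2)\,w\,dx+\int\langle G,S(wJ\psi)\rangle\,dx .
\]
On $D_{1/2}$, the function $G$ equals $-8c_0U\psi$ plus a polynomial in $\psi,\bar\psi,\Ph$.

Let $\xi:=S^*G\in L^3(D)$. Since $S(\db\chi-UJ\chi)=\chi$ for $\chi\in C^\infty_c(D_{1/2},\C^2)$, we obtain in $D_{1/2}$ the system
\[
8U=4c_0|\psi|^2-\langle\xi,J\psi\rangle,\qquad\partial\xi=UJ\xi-G,\qquad\db\psi=UJ\psi .
\]

\emph{Step 3: Bootstrapping.} As $\psi$ is bounded, $U\in L^3$. Hence $\xi\in W^{1,3/2}_{\mathrm{loc}}\subset L^6_{\mathrm{loc}}$ and $U\in L^6_{\mathrm{loc}}$. It follows that $\xi,\psi\in W^{1,3}_{\mathrm{loc}}$, so $\xi$, $\psi$ and $U$ are H\"older continuous. Schauder estimates and $\partial\Ph=Q(\psi)$ now give smoothness.
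\end{proof}

\begin{lemma}\label{lem:approx}
If $\G=\Fo$, then $\Ph$ is the $C^\infty$ limit of admissible smooth immersions whose energies converge to $\Hc(\Ph)$.
\end{lemma}

\begin{proof}
Consider a branch point. Since $U$ is smooth, we can choose the coordinate disc so small that $\chi\mapsto\mathcal C(UJ\chi)$ has norm less than $1/3$ on $L^\infty(D)$. For a constant $e\in\C^2$ put $\Theta(z)e:=\bigl((1-\mathcal CUJ)^{-1}e\bigr)(z)$. This is a smooth solution of \eqref{dirac}, and each $\Theta(z)$ is an invertible real linear map.

The solution $\psi-\Theta e$ has a zero only if $e$ lies in the image of the smooth map $z\mapsto\Theta(z)^{-1}\psi(z)$. That image is a null set in $\R^4$. Let $e\to0$ outside it, integrate $Q(\psi-\Theta e)$, and cut off as in Step 1 above. Doing this at every branch point gives smooth immersions that converge smoothly to $\Ph$. Their energies converge by \eqref{dens}. Finally, restore the constraints by Lemma \ref{lem:corr}.
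\end{proof}

\section{Non-existence of minimisers}\label{sec:non}

In this section $d\ge0$ is small, $k_1=1/r_1=1-d$ and $k_2=1/r_2=1+d$. We denote by $A_0$, $V_0$ and $M_0$ the total area, volume and mean curvature of the pair $(S(r_1),S(r_2))$. For an admissible smooth immersion $\Ph$ put
\[
F:=\int_{\Sp}(H-k_1)(H-k_2)\,d\mu=\mathcal H^1(\Ph)-d^2A_0 .
\]

\begin{proposition}\label{prop:F}
There is $C<\infty$ such that, if $d$ and $\mathcal H^1(\Ph)$ are sufficiently small, then $F>0$. If in addition $\Ph$ is an embedding, then $\M(\Ph)-M_0\le CF$.
\end{proposition}

We work on $\C=\Sp\setminus\{\infty\}$ with the symmetric operator $\D:=-2J\db$. By \eqref{dirac} and \eqref{dens}, the spinor of a conformal immersion solves $\D\psi=H|\psi|^2\psi$. Let
\[
X:=\{\chi\in L^4(\C,\C^2):\D\chi\in L^{4/3}\},\qquad\mathcal E(\chi):=\int\tfrac12\langle\D\chi,\chi\rangle-\tfrac14|\chi|^4\,dx .
\]
The Cauchy transform and Liouville's theorem show that $\D:X\to L^{4/3}$ is bijective, with $\|\chi\|_4\le C\|\D\chi\|_{4/3}$. We use $\|\D\chi\|_{4/3}$ as the norm of $X$. M\"obius transformations act by $\chi\mapsto\sqrt{f'}\,\chi\circ f$ and preserve these norms and $\mathcal E$.

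The spinors of the conformal parametrisations of $S(1)$ form a six-dimensional manifold $\mathcal B\subset X$, the orbit of $\sqrt2\,(1,\bar z)/(1+|z|^2)$. They are critical points of $\mathcal E$ with value $\pi$. We write $Q(\cdot,\cdot)$ for the symmetric bilinear form of $Q$. The next lemma expresses the known non-degeneracy of $\mathcal B$, compare \cite{Iso}.

\begin{lemma}\label{lem:nd}
Every $\chi\in X$ close to a given $\beta^*\in\mathcal B$ can be written as $\beta+\varphi$, with $\beta\in\mathcal B$ close to $\beta^*$ and
\[
\|\varphi\|_X\le C\bigl\|\D\chi-|\chi|^2\chi\bigr\|_{4/3},\qquad\mathcal E(\chi)=\pi+O(\|\varphi\|_X^2).
\]
\end{lemma}

\begin{proof}
The linearisation of $\chi\mapsto\D\chi-|\chi|^2\chi$ at $\beta^*$ is a compact perturbation of $\D$. An element $\varphi$ of its kernel is smooth on the sphere, and $2Q(\beta^*,\varphi)=\partial\vec Y$ for an infinitesimal deformation $\vec Y$ of $S(1)$ that preserves conformality and $H$. The normal component $\phi$ of $\vec Y$ solves $\Delta\phi+2\phi=0$. After subtracting a constant vector, $\vec Y$ is therefore tangential, hence a conformal Killing field. So the kernel is $T_{\beta^*}\mathcal B$.

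Now choose $\beta$ so that $\varphi=\chi-\beta$ lies in a fixed closed complement of the kernel. On this complement the linearisations near $\beta^*$ are uniformly bounded below. Both estimates follow by Taylor expansion at $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F}]
It suffices to consider a sequence with $d\to0$ and $\mathcal H^1(\Ph)\to0$, and to prove the claims along a subsequence. We omit the index of the sequence. Throughout, $\{i,j\}=\{1,2\}$.

\emph{Step 1: Splitting the spinor.} By Theorem \ref{thm:cpt} and Lemma \ref{lem:cmc}, the bubbles are covers of $S(1)$ of total degree $2$. A double cover has branch points of multiplicity $2$, which Lemma \ref{lem:odd} excludes. So there are two bubbles, each of degree one. Apply the polar decomposition to the divergent sequence $(f^1)^{-1}\circ f^2$. After reparametrising, we may then assume that $f^1(z)=z/\kappa$ and $f^2(z)=\kappa z$ with $\kappa\to0$.

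Put $\Sigma_1:=\C\setminus D$ and $\Sigma_2:=D$, and let $A_i$ and $M_i$ be the area and total mean curvature of $\Sigma_i$. Using $z\mapsto1/z$ if necessary, assume $A_1\ge A_2$. Let $\psi$ be the spinor of $\Ph$, and define $\psi_i\in X$ by
\[
\D\psi_i=1_{\Sigma_i}H|\psi|^2\psi,\qquad\text{so that }\psi=\psi_1+\psi_2 .
\]
The pull-back of $\psi$ by $f^i$ is bounded in $X$. It subconverges almost everywhere to the spinor $\beta^i\in\mathcal B$ of the $i$-th bubble. Since $A_1+A_2\to8\pi$, Fatou's lemma gives $A_i\to4\pi$. Hence the pull-back of $1_{\Sigma_i}\psi$ converges to $\beta^i$ strongly in $L^4$. As $\|(H-1)|\psi|^2\|_2\to0$, the pull-back of $\psi_i$ converges to $\beta^i$ in $X$.

\emph{Step 2: Distance from two spheres.} Apply Lemma \ref{lem:nd} to the pull-back of $\sqrt{k_i}\,\psi_i$. We get $\psi_i=\beta_i+\varphi_i$, where $\sqrt{k_i}\,\beta_i\in\mathcal B$ and
\[
|\beta_1|^2\le\frac{C\kappa}{1+\kappa^2|z|^2},\qquad|\beta_2|^2\le\frac{C\kappa}{\kappa^2+|z|^2},\qquad\nu:=\|\varphi_1\|_X+\|\varphi_2\|_X\to0 .
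\]
In particular, $\|\psi_j\|_{L^4(\Sigma_i)}\le C(\sqrt\kappa+\nu)$. The function $\psi_1$ is holomorphic in $D$, so on $D_{1/2}$ it is bounded by $C\|\psi_1\|_{L^4(D)}$. Moreover, $\||\beta_2|^2\|_{4/3}\le C\sqrt\kappa$, and $|\beta_2|^2\le C\kappa$ outside $D_{1/2}$. These facts, and their images under $z\mapsto1/z$, give
\begin{equation}\label{inter}
\bigl\||\psi_i|^2|\psi_j|+|\psi_j|^3\bigr\|_{L^{4/3}(\Sigma_i)}\le C\kappa+o(1)\,\nu .
\end{equation}
Put
\[
\eta^2:=\sum_i\int_{\Sigma_i}(H-k_i)^2\,d\mu,\qquad E:=\eta^2+\kappa^2\log(1/\kappa).
\]
The residual $\D\psi_i-k_i|\psi_i|^2\psi_i$ is bounded by $|H-k_i||\psi|^3+C(|\psi_i|^2|\psi_j|+|\psi_j|^3)$ on $\Sigma_i$, and by $C|\psi_i|^3$ on $\Sigma_j$. Lemma \ref{lem:nd} and \eqref{inter} yield $\nu\le C(\eta+\kappa)+o(1)\nu$. Hence
\begin{equation}\label{nu}
\nu\le C(\eta+\kappa),\qquad\int_{\Sigma_i}|\psi|^2|\psi_j|^2+|\psi_j|^4\,dx\le CE .
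\end{equation}
For the second estimate we used $\int_{\Sigma_i}|\beta_1|^2|\beta_2|^2dx\le C\kappa^2\log(1/\kappa)$.

Let $\Lambda:=A_1-4\pi r_1^2=4\pi r_2^2-A_2$. Since $\int|\beta_i|^4dx=4\pi r_i^2$, the estimates \eqref{inter} and \eqref{nu} also give $|\Lambda|\le C(\eta+\kappa)$.

\emph{Step 3: Expansion of $F$.} Put $I:=\int\langle\D\psi_1,\psi_2\rangle\,dx=\int\langle\D\psi_2,\psi_1\rangle\,dx$. Then $\int\langle\D\psi_i,\psi_i\rangle\,dx=M_i-I$. By \eqref{nu} and the Cauchy-Schwarz inequality,
\[
I=k_i\int_{\Sigma_i}|\psi|^2\langle\psi,\psi_j\rangle\,dx+O(E),\qquad\int|\psi_i|^4dx=A_i-4r_iI+O(E).
\]
Inserting these into $\mathcal E(\sqrt{k_i}\,\psi_i)=\pi+O(E)$ gives
\begin{equation}\label{Mi}
M_1-k_1A_1=-I-\tfrac12k_1\Lambda+O(E),\qquad M_2-k_2A_2=-I+\tfrac12k_2\Lambda+O(E).
\end{equation}
On $\Sigma_i$ we have $(H-k_1)(H-k_2)=(H-k_i)^2+(k_i-k_j)(H-k_i)$. The terms containing $I$ therefore cancel in $F$, and
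\begin{equation}\label{F}
F=\eta^2+2d\Lambda+O(dE).
\end{equation}

\emph{Step 4: The neck wastes area.} Write $z=e^{t+i\theta}$, and put $L:=\frac18\log(1/\kappa)$ and $\mathcal N:=\{|t|\le L\}$. Expand $\beta_1$ at $0$ and $\beta_2$ at $\infty$. Together with \eqref{nu}, this gives
\[
\psi=\sqrt\kappa\,(a+b/z)+\vartheta\ \text{ on }\mathcal N,\qquad\|\vartheta\|_{L^4(\mathcal N)}\le C(\eta+\kappa),
\]
where $a,b\in\C^2$ and $c\le|a|,|b|\le C$. Consequently
\[
\mu(\mathcal N)\le C(\kappa^{7/4}+\eta^4),\qquad\mu(\{|t|\le1\})\le C(\kappa^2+\eta^4),
\]
and $Q(\psi)-\kappa Q(a+b/z)$ is $o(\eta+\kappa)$ in $L^2(\mathcal N)$.

Let $\vec m(t)$ be the mean of $\Ph$ over $\theta$. Then $\vec m'$ is the mean of $2zQ(\psi)$, so $\vec m'=4\kappa Q(a,b)+o(\eta+\kappa)$ in $L^2(-L,L)$. The vector $Q(a,b)$ determines the symmetric product of $a$ and $b$, hence $|Q(a,b)|\ge c$. So the integral of $|\vec m'|^2$ over each of $(0,L)$ and $(-L,0)$ is at least $c\kappa^2L-o(\eta^2)$.

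Define a Lipschitz sphere $\vec u_1$ by
\[
\vec u_1(t,\theta):=\begin{cases}\Ph(t,\theta)&t\ge L,\\ \Ph(t,\theta)-\vec m(t)+\vec m(L)&0\le t\le L,\\ (1+t)_+\bigl(\Ph(-t,\theta)-\vec m(-t)\bigr)+\vec m(L)&t\le0,\end{cases}
\]
and define $\vec u_2$ symmetrically from $\Sigma_2$. Removing the mean lowers $\frac12\int|\nabla\Ph|^2$ by $\pi\int_0^L|\vec m'|^2dt$. By Wirtinger's inequality, the cap costs at most $C\mu(\{|t|\le1\})$. Thus
\[
\area\vec u_i\le\tfrac12\int|\nabla\vec u_i|^2\le A_i-c\kappa^2L+o(\eta^2).
\]
Furthermore, $V_0=\vol\vec u_1+\vol\vec u_2+\vol\vec u_0$. Here the sphere $\vec u_0$ consists of $\Ph|_{\mathcal N}$ and the two modified parts with reversed orientation, so its area is at most $C\mu(\mathcal N)$. Apply the isoperimetric inequality $6\sqrt\pi\,|\vol|\le\area^{3/2}$ to the three spheres. With $h(s):=(s^{3/2}+(A_0-s)^{3/2})/(6\sqrt\pi)$ we obtain
\begin{equation}\label{iso}
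h(A_1)-V_0\ge c\kappa^2\log(1/\kappa)-o(\eta^2).
\end{equation}

Now $h(4\pi r_1^2)=V_0$, the derivative $h'(s)$ is comparable to $s-A_0/2$, and $4\pi r_1^2-A_0/2$ is comparable to $d$. Recall that $A_1\ge A_0/2$. There are two cases.
\begin{itemize}
\item If $\Lambda\ge0$, the left-hand side of \eqref{iso} is at most $C(d\Lambda+\Lambda^2)\le C(d\Lambda+\eta^2+\kappa^2)$. Hence $E\le C(\eta^2+d\Lambda)$.
\item If $\Lambda<0$, it is at most $-cd|\Lambda|$. Hence $\kappa^2\log(1/\kappa)+d|\Lambda|=o(\eta^2)$.
\end{itemize}
In both cases \eqref{F} yields
\begin{equation}\label{coer}
0<E+d|\Lambda|\le CF .
\end{equation}

\emph{Step 5: Embeddings.} We adapt the argument of Montiel and Ros \cite{MoRo}. Since $V_0>0$, the normal points inwards. Every enclosed point lies at distance less than $2$ from the surface, on the normal segment from a nearest point. Along such a segment the Jacobian of the normal map is at most $(1-tH)_+^2$. Hence
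\[
V_0\le\int g(H)\,d\mu,\qquad g(H):=\int_0^2(1-tH)_+^2\,dt .
\]
We have $3g(H)=1/H$ for $H\ge1/2$, and $g''\le16/3$ everywhere. Therefore $3g(H)\le r_i-r_i^2(H-k_i)+8(H-k_i)^2$. Integrating over $\Sigma_i$, summing, and using \eqref{Mi} gives
\[
0\le(r_1^2+r_2^2)\,I+\tfrac32(r_1-r_2)\Lambda+O(E).
\]
By \eqref{coer}, this implies $I\ge-CF$. Using \eqref{Mi} once more, we conclude that
\[
\M(\Ph)-M_0=-2I-d\Lambda+O(E)\le CF .\qedhere
\]
\end{proof}

{\footnotesize
\begin{thebibliography}{FMRWZ94}
\bibitem[BC07]{BC} F. Bethuel and D. Chiron. Some questions related to the lifting problem in Sobolev spaces. \emph{Contemp. Math.} 446 (2007), 125--152.
\bibitem[BK03]{BK} M. Bauer and E. Kuwert. Existence of minimizing Willmore surfaces of prescribed genus. \emph{Int. Math. Res. Not.} 2003, no.~10, 553--576.
\bibitem[Can70]{Can} P. B. Canham. The minimum energy of bending as a possible explanation of the biconcave shape of the human red blood cell. \emph{J. Theor. Biol.} 26 (1970), 61--81.
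\bibitem[CV13]{CV} R. Choksi and M. Veneroni. Global minimizers for the doubly-constrained Helfrich energy: the axisymmetric case. \emph{Calc. Var. Partial Differential Equations} 48 (2013), 337--366.
\bibitem[FMRWZ94]{FMRWZ} B. Fourcade, L. Miao, M. Rao, M. Wortis and R. K. P. Zia. Scaling analysis of narrow necks in curvature models of fluid lipid-bilayer vesicles. \emph{Phys. Rev. E} 49 (1994), 5276--5286.
\bibitem[Hel73]{Hel} W. Helfrich. Elastic properties of lipid bilayers: theory and possible experiments. \emph{Z. Naturforsch. C} 28 (1973), 693--703.
\bibitem[HW53]{HW} P. Hartman and A. Wintner. On the local behavior of solutions of non-parabolic partial differential equations. \emph{Amer. J. Math.} 75 (1953), 449--476.
\bibitem[Iso13]{Iso} T. Isobe. A perturbation method for spinorial Yamabe type equations on $S^m$ and its application. \emph{Math. Ann.} 355 (2013), 1255--1299.
\bibitem[MR91]{MoRo} S. Montiel and A. Ros. Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures. In \emph{Differential Geometry}, Longman, 1991, 279--296.
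\bibitem[MR14]{MR} A. Mondino and T. Rivi\`ere. Immersed spheres of finite total curvature into manifolds. \emph{Adv. Calc. Var.} 7 (2014), 493--538.
\bibitem[MS20]{MS} A. Mondino and C. Scharrer. Existence and regularity of spheres minimising the Canham-Helfrich energy. \emph{Arch. Ration. Mech. Anal.} 236 (2020), 1455--1485. arXiv:1904.12074.
\bibitem[RS23]{RS} F. Rupp and C. Scharrer. Li-Yau inequalities for the Helfrich functional and applications. \emph{Calc. Var. Partial Differential Equations} 62 (2023). arXiv:2203.12360.
\bibitem[SBL91]{SBL} U. Seifert, K. Berndl and R. Lipowsky. Shape transformations of vesicles: phase diagram for spontaneous-curvature and bilayer-coupling models. \emph{Phys. Rev. A} 44 (1991), 1182--1202.
\bibitem[Sch04]{Schm} M. U. Schmidt. Existence of minimizing Willmore surfaces of prescribed conformal class. Preprint, 2004.
\bibitem[Sch12]{Schy} J. Schygulla. Willmore minimizers with prescribed isoperimetric ratio. \emph{Arch. Ration. Mech. Anal.} 203 (2012), 901--941.
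\bibitem[Sch23]{Sch} C. Scharrer. Properties of surfaces with spontaneous curvature. arXiv:2310.19935.
\bibitem[SW24]{SW} C. Scharrer and A. West. On the minimization of the Willmore energy under a constraint on total mean curvature and area. arXiv:2403.14579.
\bibitem[Tai06]{Tai} I. A. Taimanov. Two-dimensional Dirac operator and the theory of surfaces. \emph{Russian Math. Surveys} 61 (2006), 79--159.
\bibitem[YDT15]{YDT} P. Yang, Q. Du and Z. C. Tu. General neck condition for the limit shape of budding vesicles. arXiv:1508.02151.
\end{thebibliography}}

\end{document}
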